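\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\supp}{supp}

\title{How are the terms of a Schubert product connected?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{support} of a product of Schubert polynomials is the set of permutations in its Schubert expansion. We show that it is always connected by down-up Monk moves, and so prove the four connectedness conjectures of Hardt and Wallach. In fact, in a product of degree $d$ with any number of factors, every term lies within $d$ moves of one explicit term.

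We also prove structure theorems for the Schubert expansion of an arbitrary irreducible subvariety of a flag variety. In every Lie type, the Schubert varieties in the support have a Cohen--Macaulay union, and the coefficients satisfy Hodge index relations. In type A, the support is down-up Bruhat connected. The proofs rest on (i) \emph{sweeping} a subvariety along $\mathbb{P}^1$-fibrations; (ii) intersection forms built from Bruhat intervals of length two; and (iii) a product formula for one pass of bubble sort.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Schubert polynomials} $\Sch_w$ were introduced by Lascoux and Sch\"utzenberger \cite{LS} to represent the Schubert classes of the flag variety $\Fl_n$. As $w$ runs over $S_\infty=\bigcup_n S_n$, they form a basis of $\Z[x_1,x_2,\ldots]$. The coefficients in
\[
\Sch_u\Sch_v=\sum_w c_{u,v}^w\Sch_w
\]
are nonnegative, but no combinatorial rule for them is known. We call the permutations with nonzero coefficient in the Schubert expansion of a polynomial $f$ its \emph{terms}, and the set of terms its \emph{support}, $\supp f$.

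Pak and Robichaux \cite{PR} gave a fast randomized test for whether one permutation is a term of $\Sch_u\Sch_v$. Hardt and Wallach \cite{HW}, proving a conjecture of Li \cite{Li}, determined how far the support extends to the left and to the right. They then asked how the terms are related to one another. Write $a\lessdot w$ for a cover in Bruhat order, and $t_{ij}$ for the transposition of $i<j$.

\begin{definition}\label{def:moves}
Let $w$ and $w'$ be permutations of the same length.
\begin{itemize}
\item They are joined by a \emph{down-up Bruhat move} if some $a$ satisfies $a\lessdot w=at_{ij}$ and $a\lessdot w'=at_{kl}$.
\item This is a \emph{down-up Monk move} if $\max(i,k)<\min(j,l)$. By Monk's rule, this says that $w$ and $w'$ are both terms of $\Sch_a\Sch_{s_r}$ for some $r$.\footnote{Monk moves are described in \cite{HW} both by this last condition and by inequalities on $i,j,k,l$. Those inequalities omit strictly nested pairs. Such pairs have to be allowed, as $\Sch_{4123}\Sch_{1243}=\Sch_{51234}+\Sch_{4132}$ shows.}
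\end{itemize}
A set is \emph{connected} by a kind of move if any two of its elements are joined by a sequence of such moves that stays inside the set.
\end{definition}

\begin{conjecture}[{\cite[Conjectures~7.1--7.4]{HW}}]\label{conj:HW}\;
\begin{enumerate}[(a)]
\item The support of $\Sch_u\Sch_v$ is connected by down-up Bruhat moves.
\item It is connected by down-up Monk moves.
\item Both statements hold for products of back-stable Schubert polynomials \cite{LLS}.
\end{enumerate}
\end{conjecture}

Our first main result proves this for any number of factors, and with a bound on the number of moves. Given a nonzero $f$, choose $n$ with $\supp f\subseteq S_n$. The \emph{root} of $f$ is the term $w$ for which $(w^{-1}(n),w^{-1}(n-1),\ldots,w^{-1}(1))$ is lexicographically least.

\begin{theorem}[Connectedness Theorem]\label{thm:monk}
Conjecture~\ref{conj:HW} is true. Moreover, let $f=\Sch_{u_1}\cdots\Sch_{u_m}$ have degree $d$. Then every term of $f$ is joined to the root by at most $d$ down-up Monk moves inside $\supp f$. The root has coefficient $1$, and is computed from $u_1,\ldots,u_m$ by the recursion in Section~\ref{sec:proofs}.
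\end{theorem}

\begin{example}
We have
\[
\Sch_{2143}^2=\Sch_{51234}+\Sch_{4132}+\Sch_{3241}+\Sch_{31524},
\]
and the root is $51234$. The proof of Theorem~\ref{thm:monk} produces the moves $3241\to4132\to51234$ and $31524\to51234$. They pass through the lower covers $3142$, $4123$ and $31254$, respectively. Each one increases the first entry.
\end{example}

As observed in \cite[Section~7]{HW}, Monk connectedness gives a short proof of Li's conjecture that a Schubert product, once stable for one shift, is stable for all further shifts. It also means that the whole support can be found by local search.

\begin{corollary}\label{cor:listing}
There is a randomized algorithm which, given $u,v\in S_N$ and $\epsilon>0$, lists with probability at least $1-\epsilon$ all terms of $\Sch_u\Sch_v$, in time polynomial in $N$, $\log(1/\epsilon)$, and the number of terms.
\end{corollary}

Theorem~\ref{thm:monk} leads to a more general question. Let $G/B$ be a flag variety of any Lie type, with Weyl group $W$. Let $\sigma_w$ be the class of the Schubert variety $X^w$ of codimension $\ell(w)$. An irreducible subvariety $Y\subseteq G/B$ of codimension $d$ has a class
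\begin{equation}\label{eq:class}
[Y]=\sum_{\ell(w)=d}N_w\,\sigma_w,\qquad N_w\ge0,
\end{equation}
with support $\supp Y=\{w\mid N_w\ne0\}$. Which sets can occur? Every nonzero product of Schubert classes is a multiple of such a class (Lemma~\ref{lem:generic}). Other examples come from torus orbit closures and from orbit closures of symmetric subgroups. Partial flag varieties are included by pulling back to $G/B$.

For products of projective spaces, the supports are polymatroids \cite{CCLMZ}. Our second main result is a counterpart for all flag varieties. For a word $Q$ in the simple reflections, let $\Delta(Q,Y)$ be the simplicial complex whose facets are the complements in $Q$ of the reduced subwords for elements of $\supp Y$.

\begin{theorem}[Shellability Theorem]\label{thm:shell}
Let $Y\subseteq G/B$ be irreducible.
\begin{enumerate}[(a)]
\item For every word $Q$, the complex $\Delta(Q,Y)$ is vertex-decomposable, and hence shellable.
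\item The reduced union $\bigcup_{w\in\supp Y}X^w$ is Cohen--Macaulay.
\end{enumerate}
\end{theorem}

When $Y$ is a Schubert variety, (a) is a theorem of Knutson and Miller \cite{KM}. When every $N_w$ is $0$ or $1$, (b) is a theorem of Brion \cite{Brion-mf}; see also \cite{CCMM} for products of projective spaces. Theorem~\ref{thm:shell} needs no hypothesis on the multiplicities or the singularities of $Y$. Its proof combines Brion's induction over minimal parabolic subgroups with the vertex decomposition of \cite{KM}.

Part (b) implies that the support is connected through common \emph{upper} covers. This does not give Conjecture~\ref{conj:HW}. For instance, $1432$ and $3214$ are both covered by $3412$, and they have no common lower cover. To get past such pairs we use the coefficients and not only the support. Theorem~\ref{thm:hodge} attaches to each $z\in W$ of length $d+2$ an explicit quadratic form, linear in the $N_w$, and shows that it has at most one positive eigenvalue. The use of the Hodge index theorem to constrain classes of irreducible varieties follows Huh \cite{Huh}; see \cite{BH,HMMS}, and \cite{CR} for Grassmannians. Here we apply it to the boundary divisors of a Schubert variety, which need not be nef. This gives our third main result.

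\begin{theorem}\label{thm:bruhat}
The support of every irreducible subvariety of $\Fl_n$ is connected by down-up Bruhat moves. In particular, so is the support of every product of Schubert classes in $H^*(\Fl_n)$.
\end{theorem}

Monk moves do not suffice in this generality, since a general divisor of class $\sigma_{s_1}+\sigma_{s_3}$ in $\Fl_4$ is irreducible. The extra property of Schubert products that we use is that their geometric representatives impose a separate condition on each subspace of the flag.

\medskip

Section~\ref{sec:background} contains background on permutations, generic translates and sweeps. Theorem~\ref{thm:shell} is proved in Section~\ref{sec:shell}, and the Hodge index relations in Section~\ref{sec:hodge}. Section~\ref{sec:raising} is the core of the paper: it constructs a move that increases one entry of a term. In Section~\ref{sec:proofs} we iterate this move to prove Theorems~\ref{thm:bruhat} and~\ref{thm:monk}. Section~\ref{sec:problems} records two questions that remain open.

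\section{Permutations and flag varieties}\label{sec:background}

\subsection{Permutations}

We use \cite{BB} for Bruhat order. The permutation $wt_{ij}$ is obtained from $w$ by exchanging the entries in positions $i$ and $j$. If $w(i)>w(j)$, then $wt_{ij}\lessdot w$ exactly when no position between $i$ and $j$ holds a value between $w(j)$ and $w(i)$. A position $p$ is a \emph{record} of $w$ if $w(p)>w(i)$ for all $i<p$.

\emph{Monk's rule} \cite{Monk} says that $\Sch_{s_r}\Sch_a$ is the sum of the $\Sch_{at_{ij}}$ with $a\lessdot at_{ij}$ and $i\le r<j$. The divided difference $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ sends $\Sch_w$ to $\Sch_{ws_i}$ if $w(i)>w(i+1)$, and to $0$ otherwise. For $p\le q$, put $\partial_{p,q}=\partial_{q-1}\cdots\partial_{p+1}\partial_p$. Then
\begin{equation}\label{eq:cycle}
\partial_{p,q}\Sch_w=\begin{cases}\Sch_{ws_p\cdots s_{q-1}},&\text{if } w(p)>w(i)\text{ for all }p<i\le q,\\0,&\text{otherwise.}\end{cases}
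\end{equation}
Right multiplication by $s_p\cdots s_{q-1}$ moves the entry in position $p$ to position $q$.

\subsection{Generic translates}

Varieties are defined over an algebraically closed field of characteristic zero, and Chow groups have rational coefficients. Let $X=G/B$. The Schubert variety $X_w=\overline{BwB/B}$ has dimension $\ell(w)$, and $X^w=\overline{B^-wB/B}$ has codimension $\ell(w)$. We use the following standard facts \cite{Brion-lectures}. Schubert varieties are normal. The Chow ring of $X$ is generated by divisor classes. The product $\sigma_w\cdot[X_z]$ is effective, is nonzero exactly when $w\le z$, and is the class of a point when $w=z$. For $X=\Fl_n$, the class $\sigma_w$ is represented by $\Sch_w$.

A \emph{generic} element of $G^m$ will mean the generic point, viewed over an algebraic closure of the function field. This extension of the ground field does not change any Schubert expansion.

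\begin{lemma}\label{lem:generic}
Let $V,Y_1,\ldots,Y_m\subseteq X$ be irreducible, and let $(g_1,\ldots,g_m)$ be generic. Then $V\cap g_1Y_1\cap\cdots\cap g_mY_m$ is empty or generically reduced of the expected dimension, and it represents $[V][Y_1]\cdots[Y_m]$. Its components are Galois conjugate. In particular, they have the same intersection numbers with line bundles defined over the original field, and the same class in $X$.
\end{lemma}

\begin{proof}
The first assertion is Kleiman's theorem \cite{Kleiman}. The preimages in $G$ of $V$ and the $Y_i$ are irreducible, since $B$ is connected. The incidence variety
\[
\{(x,g_1,\ldots,g_m)\in V\times G^m\mid x\in g_iY_i\text{ for all }i\}
\]
is the image of the product of these preimages under $(h,h_1,\ldots,h_m)\mapsto(hB,hh_1^{-1},\ldots,hh_m^{-1})$. So it is irreducible, and its generic fiber over $G^m$ is empty or irreducible over the function field. The Galois group therefore permutes the geometric components transitively.
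\end{proof}

Call a nonempty closed set $Y\subseteq X$ \emph{uniform} if the classes of its components are proportional. Irreducible varieties are uniform, and so are the nonempty intersections in Lemma~\ref{lem:generic}. We use the notation \eqref{eq:class} for uniform sets too. Expanding $[Y]\cdot[X_z]$ shows that, for generic $g$,
\begin{equation}\label{eq:meets}
gY\cap X_z\ne\emptyset\quad\iff\quad z\ge w\text{ for some }w\in\supp Y.
\end{equation}

\subsection{Sweeps}

For a simple reflection $s$, let $\pi_s:G/B\to G/P_s$ be the associated $\mathbb{P}^1$-bundle. The \emph{sweep} of $Y$ is $Y^s=\pi_s^{-1}\pi_s(Y)$. The operator $\partial_s=\pi_s^*\pi_{s*}$ is the usual divided difference. If $Y$ is irreducible, then so is $Y^s$, and there are two cases. Either $Y^s=Y$ and $\partial_s[Y]=0$, or $\pi_s$ is generically finite on $Y$ and $\partial_s[Y]$ is a positive multiple of $[Y^s]$. Applying this to each component gives the following.

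\begin{lemma}\label{lem:sweep}
If $Y$ is uniform and $\partial_s[Y]\ne0$, then $Y^s$ is uniform, and $[Y^s]$ is a positive multiple of $\partial_s[Y]$.
\end{lemma}

\section{Proof of the Shellability Theorem}\label{sec:shell}

A pure simplicial complex is \emph{vertex-decomposable} if it has no vertices, or if it has a vertex whose link and deletion are vertex-decomposable. Such complexes are shellable, and hence Cohen--Macaulay \cite{PB}.

Let $*$ denote the Demazure product, so that $(X_z)^s=X_{z*s}$. A word contains a reduced word for $w$ if and only if its Demazure product is at least $w$ \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:shell}]
(a) We induct on the length $k$ of $Q$, for all $Y$ at once. The complex $\Delta(Q,Y)$ is pure, since all terms of $Y$ have the same length. Write $Q=(Q',s)$. Let $F$ be a set of positions of $Q'$, and let $z$ be the Demazure product of $Q'\setminus F$. Let $g$ be generic. By \eqref{eq:meets},
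\begin{align*}
F\cup\{k\}\in\Delta(Q,Y)&\iff gY\text{ meets }X_z,\\
F\in\Delta(Q,Y)&\iff gY\text{ meets }(X_z)^s\iff gY^s\text{ meets }X_z.
\end{align*}
So the link of $k$ is $\Delta(Q',Y)$, and the deletion of $k$ is $\Delta(Q',Y^s)$. Both are vertex-decomposable by induction, because $Y^s$ is irreducible. If $k$ is not a vertex, then $\Delta(Q,Y)$ equals the deletion.

(b) Let $D$ be the union, and let $Q$ be a reduced word for $w_0$. The word $Q$ gives coordinates on the open cell $\Omega=Bw_0B/B$. Knutson \cite[Theorems~4 and~7]{Knutson} gives a term order in these coordinates with two properties. Every reduced union of varieties $X^w\cap\Omega$ has a squarefree initial ideal. For a single $w$, this is the Stanley--Reisner ideal of the subword complex of $(Q,w)$.

The zero set of the initial ideal of a union is the union of the separate zero sets. Hence $D\cap\Omega$ degenerates to the Stanley--Reisner scheme of $\Delta(Q,Y)$, and it is Cohen--Macaulay by (a). The locus where $D$ fails to be Cohen--Macaulay is closed and $B^-$-stable. If it were nonempty, it would contain $w_0B/B\in\Omega$. So it is empty.
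\end{proof}

\section{Hodge index relations}\label{sec:hodge}

\subsection{The quadratic form}

For $z\in W$, let $\mathcal{C}(z)$ be the set of lower covers of $z$. Write each as $a=zs_{\alpha_a}$, with $\alpha_a$ a positive root. We use \emph{Chevalley's formula} \cite{Brion-lectures} in the following form: each weight $\lambda$ gives a line bundle $L_\lambda$ on $X$ which has, on each $X_z$, a rational section with divisor
\[
E_\lambda=\sum_{a\in\mathcal{C}(z)}\langle\lambda,\alpha_a^\vee\rangle X_a.
\]

Let $w<z$ with $\ell(z)=\ell(w)+2$. Exactly two elements $a,b$ lie strictly between $w$ and $z$. Write $w=as_{\gamma_a}=bs_{\gamma_b}$, with $\gamma_a,\gamma_b$ positive roots. The coroots $\alpha_a^\vee,\alpha_b^\vee$ are independent. Their span contains $\gamma_a^\vee$ and $\gamma_b^\vee$, since all four lie in the plane moved by $s_{\alpha_a}s_{\gamma_a}=s_{\alpha_b}s_{\gamma_b}$. We can therefore define a quadratic form on $\R^{\mathcal{C}(z)}$ by
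\begin{equation}\label{eq:form}
h_{w,z}(x)=x_a\langle\lambda,\gamma_a^\vee\rangle+x_b\langle\lambda,\gamma_b^\vee\rangle,
\end{equation}
where $\lambda$ is any real weight with $\langle\lambda,\alpha_a^\vee\rangle=x_a$ and $\langle\lambda,\alpha_b^\vee\rangle=x_b$.

\begin{theorem}\label{thm:hodge}
Let $Y\subseteq G/B$ be uniform of codimension $d$, and let $\ell(z)=d+2$. Then the quadratic form
\[
H_z=\sum_{w\le z,\ \ell(w)=d}N_w\,h_{w,z}
\]
has at most one positive eigenvalue.
\end{theorem}

\begin{proof}
We may assume that $Y$ is irreducible and that some term lies below $z$. Let $U\subseteq X_z$ be the union of the cells of dimension at least $d$. It is open, and $A_d(U)$ has a basis given by the $[X_w\cap U]$ with $w\le z$ and $\ell(w)=d$. For $x\in\Q^{\mathcal{C}(z)}$, put $D_x=\sum_ax_aX_a$.

Each point of $U$ lies on at most two of the divisors $X_a$. Near that point, $D_x$ agrees with $E_\lambda$ for a suitable rational weight $\lambda$. So $D_x$ is $\Q$-Cartier on $U$. We claim that
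\begin{equation}\label{eq:square}
D_x^2\cdot[U]=\sum_wh_{w,z}(x)\,[X_w\cap U].
\end{equation}
The left side is $\sum_ax_a\,D_x\cdot[X_a\cap U]$, and the summand for $a$ involves only the $w$ with $w\lessdot a$. Fix such a $w$, and choose $\lambda$ as in \eqref{eq:form}. Then $D_x-E_\lambda$ involves neither $X_a$ nor $X_b$, so its support does not contain $X_w$. Hence $[X_w\cap U]$ has the same coefficient in $D_x\cdot[X_a\cap U]$ as in $c_1(L_\lambda)\cdot[X_a\cap U]$. By Chevalley's formula on $X_a$, this coefficient is $\langle\lambda,\gamma_a^\vee\rangle$. This proves \eqref{eq:square}.

Let $g$ be generic. Then $gY$ misses the cells of dimension less than $d$, so $\Sigma=gY\cap X_z$ is a projective surface contained in $U$. The refined product with $[gY]$ is a map $A_k(U)\to A_{k-d}(\Sigma)$ that commutes with Chern classes \cite[Section~8.1]{Fulton}. It sends $[U]$ to $[\Sigma]$, and $[X_w\cap U]$ to a zero-cycle of degree $N_w$. Applying it to \eqref{eq:square} gives
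\[
\deg\big(D_x^2\cdot[\Sigma]\big)=H_z(x).
\]
By Lemma~\ref{lem:generic}, all components of $\Sigma$ contribute equally. So $H_z$ is a positive multiple of the form $x\mapsto D_x^2$ on a resolution of one component. The Hodge index theorem for surfaces completes the proof.
\end{proof}

\subsection{Type A}

For permutations, the forms $h_{w,z}$ can be read off from patterns.

\begin{lemma}\label{lem:table}
Let $w\lessdot a,b\lessdot z$ in $S_n$, with $a=zt\ne b=zt'$.
\begin{enumerate}[(a)]
\item If $t$ and $t'$ are disjoint, then $w=ztt'$ and $h_{w,z}=2x_ax_b$.
\item Otherwise the four permutations agree outside three positions. Up to exchanging $a$ and $b$, their patterns in those positions are given by a row of the following table.
\[
\begin{array}{c|cccc|c}
&z&a&b&w&h_{w,z}\\\hline
1&321&231&312&132&2x_ax_b+x_a^2\\
2&321&312&231&213&2x_ax_b+x_a^2\\
3&231&213&132&123&2x_ax_b-x_a^2\\
4&312&132&213&123&2x_ax_b-x_a^2
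\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The permutation $z^{-1}w$ is a product of two distinct transpositions. If they are disjoint, they are $t$ and $t'$, so $\gamma_a=\alpha_b$ and $\gamma_b=\alpha_a$. Otherwise $z^{-1}w$ is a $3$-cycle, and both factorizations lie in the same copy of $S_3$. A cover in $S_n$ induces a cover of patterns, so we obtain one of the four intervals of length two in $S_3$. In every row $\gamma_b=\alpha_a$. In rows 1 and 2 we have $\gamma_a=\alpha_b+\alpha_a$, and in rows 3 and 4 we have $\gamma_a=\alpha_b-\alpha_a$.
\end{proof}

\begin{example}
Consider $\sigma_{1432}+\sigma_{3214}$, and take $z=3421$. The lower covers of $z$ are $a=2431$, $b=3412$ and $c=3241$. Rows 1 and 2 give
\[
H_z=(2x_ax_b+x_a^2)+(2x_bx_c+x_b^2)=(x_a+x_b)^2+2x_bx_c.
\]
This has two positive eigenvalues. So no multiple of this class is represented by an irreducible subvariety of $\Fl_4$.
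\end{example}

\section{Raising a record}\label{sec:raising}

In this section, $Y\subseteq\Fl_n$ is uniform of codimension $d$, and $S=\supp Y$.

\begin{definition}\;
\begin{itemize}
\item $Y$ is \emph{levelwise} if there are subsets $Y_i\subseteq\Gr(i,n)$ such that $Y=\{F\mid F_i\in Y_i\text{ for all }i\}$.
\item The \emph{reach} $\rho(p)$ of a position $p$ is the largest $q\in[p,n]$ for which some $w\in S$ has $w(p)>w(i)$ for all $p<i\le q$.
\end{itemize}
\end{definition}

Schubert varieties are levelwise, since they are defined by the conditions $\dim(F_i\cap E_j)\ge r_{ij}$ for a fixed flag $E$. So are intersections of their translates. By \eqref{eq:cycle}, $\partial_{p,q}[Y]\ne0$ exactly when $q\le\rho(p)$.

Fix a term $w\in S$ and a record $p$ of $w$, and put $\beta=w(p)$. An \emph{improvement} is a term $w'\in S$, joined to $w$ by a down-up Bruhat move, such that $w'(p)>\beta$ and $p$ is a record of $w'$. It is a \emph{Monk improvement} if the move is a Monk move.

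\begin{proposition}\label{prop:raise}
Suppose that $w$ has another record in the interval $(p,\rho(p)]$. Then $w$ has an improvement. If $Y$ is levelwise, then $w$ has a Monk improvement.
\end{proposition}

Let $q_1\le\rho(p)$ be the first record of $w$ after $p$. Given $q_k$, let $q_{k+1}$ be the first later position whose value lies between $\beta$ and $w(q_k)$, if there is one. This gives positions $q_1<\cdots<q_K$ with $w(q_1)>\cdots>w(q_K)>\beta$, and upper covers
\[
z_k=wt_{p,q_k}\gtrdot w.
\]
We look for improvements among the lower covers of the $z_k$.

\subsection{Two kinds of moves}

\begin{lemma}\label{lem:easy}
Suppose that $w'=z_kt_{ij}$ lies in $S$. Then $w'$ is a Monk improvement in each of the following cases.
\begin{enumerate}[(a)]
\item $\{i,j\}$ is disjoint from $\{p,q_k\}$, we have $i<q_k$ and $j>p$, and the values $z_k(i),z_k(j)$ are both less than $\beta$ or both greater than $w(q_k)$.
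\item $i=q_k$, and either $k=K$ or $j<q_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\ell(w')=d$, we have $w'\lessdot z_k$. In both cases $w'(p)=w(q_k)>\beta$, and the entries of $w'$ before position $p$ are less than $\beta$. Put $a=wt_{ij}$.

In case (a), $w$ and $z_k$ differ only in the placement of the values $\beta$ and $w(q_k)$. Neither value lies between $z_k(j)$ and $z_k(i)$. So $a\lessdot w$. Also $w'=at_{p,q_k}$, and $\max(i,p)<\min(j,q_k)$.

In case (b), $w(j)<\beta$. No position between $q_k$ and $j$ holds a value between $w(j)$ and $\beta$, because $w'\lessdot z_k$. None holds a value between $\beta$ and $w(q_k)$, by the definition of $q_{k+1}$. So $a\lessdot w$. Also $w'=at_{pj}$, and $\max(q_k,p)<j$.
\end{proof}

\subsection{A second term below $z_1$}

\begin{lemma}\label{lem:exchange}
At least one of the following holds.
\begin{enumerate}[(a)]
\item $w$ has an improvement.
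\item $S$ contains some $z_1t_{ij}$ with $i\le q_1$, $j>p$ and $z_1(i)\le\beta$.
\end{enumerate}
If $Y$ is levelwise, then (b) holds.
\end{lemma}

\begin{proof}
Write $q=q_1$, and replace $Y$ by a generic translate. Put $Z_p=Y$ and $Z_{r+1}=(Z_r)^{s_r}$. By Lemma~\ref{lem:sweep}, $Z_r$ is uniform for $r\le q$, and its class is a positive multiple of $\partial_{p,r}[Y]$. By induction on $r$, a flag $F'$ lies in $Z_r$ exactly when there is a flag $F\in Y$ with
\begin{equation}\label{eq:witness}
F'_i\subseteq F_{i+1}\quad\text{for }p\le i<r,\qquad\qquad F'_i=F_i\quad\text{for all other }i.
\end{equation}
We call $F$ a \emph{witness} for $F'\in Z_r$.

Let $y=ws_p\cdots s_{q-2}$, the result of moving $\beta$ to position $q-1$. By \eqref{eq:cycle}, $y$ is a term of $Z_{q-1}$. So $X_y\cap Z_{q-1}$ is finite and nonempty, and $X_y\cap Z_q$ has pure dimension one. Choose a component $C$ of $X_y\cap Z_q$ through a point $F'\in Z_{q-1}$.

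By Monk's rule, the degree of $\sigma_{s_r}$ on $X_y\cap Z_q$ is the sum of the coefficients in $[Z_q]$ of the lower covers $yt_{ij}$ with $i\le r<j$. The class $\sigma_{s_r}$ is pulled back from an ample class on $\Gr(r,n)$. So if none of these covers is a term of $Z_q$, then the $r$-dimensional subspace is constant along $C$. Since $C$ is a curve, some $x=yt_{ij}\lessdot y$ is a term of $Z_q$. Call $x$ \emph{central} if $i\le q-1$ and $j\ge p$.

\smallskip
\emph{Step 1: if $Y$ is levelwise, then a central term exists.}
Suppose not. Then the subspaces of dimensions $p-1,\ldots,q-1$ are constant along $C$. Let $G'$ be any point of $C$. Choose a witness $F$ for $F'\in Z_{q-1}$, and a witness $G$ for $G'\in Z_q$. Splice them by setting
\[
E_i=\begin{cases}F_i,&\text{if }p\le i\le q-1,\\G_i=G'_i,&\text{otherwise.}\end{cases}
\]
We have $F_i=F'_i=G'_i$ for $i=p-1$ and for $i=q-1$, so $E$ is a flag. It lies in $Y$, because $Y$ is levelwise. For $p\le i<q-1$ we have $G'_i=F'_i\subseteq F_{i+1}=E_{i+1}$, and for all other $i$ we have $G'_i=E_i$. Thus $E$ is a witness for $G'\in Z_{q-1}$. This puts the curve $C$ inside the finite set $X_y\cap Z_{q-1}$, a contradiction.

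\smallskip
Now let $x=yt_{ij}\lessdot y$ be any term of $Z_q$. By \eqref{eq:cycle}, the permutation $w'=xs_{q-1}\cdots s_p$ lies in $S$, and $w'(p)>w'(q)$.

\smallskip
\emph{Step 2: if $x$ is not central, then (a) holds.}
Here $j<p$ or $i\ge q$, so $x$ agrees with $y$ in positions $p,\ldots,q-1$. Hence $a=xs_{q-2}\cdots s_p$ has length $d-1$. We have $w=at_{ij}$ and $w'=at_{pq}$. Also $w'(p)>w'(q)=\beta$, and the first $p-1$ entries of $w'$ are those of $w$ in some order. So $w'$ is an improvement.

\smallskip
\emph{Step 3: if $x$ is central, then (b) holds.}
We have $z_1=ys_{q-1}\cdots s_p$, so $w'$ is obtained from $z_1$ by exchanging the values $y(i)>y(j)$. Both are at most $\beta$, which is the largest of the first $q-1$ entries of $y$. In passing from $y$ to $z_1$, the entries in positions $p,\ldots,q-1$ move one step to the right, and the other entries that are at most $\beta$ stay in place. So the two values occupy positions $i'<j'$ of $z_1$ with $i'\le q$ and $j'>p$.
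\end{proof}

In case (b) of Lemma~\ref{lem:exchange}, if $i<q_1$ then Lemma~\ref{lem:easy}(a) applies. The difficult case is $i=q_1$ with $j>q_2$. Then $w$ and $z_1t_{ij}$ need not have a common lower cover.

\subsection{The Hodge index step}

\begin{lemma}\label{lem:hodgestep}
If $z_kt_{q_k,j}\in S$ for some $k$ and some $j>q_k$, then $w$ has a Monk improvement.
\end{lemma}

\begin{proof}
Suppose it has none, and take $k$ as large as possible. Put $w'=z_kt_{q_k,j}$. Since $w(j)<\beta$, we have $j\ne q_{k+1}$. So Lemma~\ref{lem:easy}(b) gives $k<K$ and $j>q_{k+1}$. Write $q=q_k$ and $q'=q_{k+1}$, and put
\[
z=z_kt_{qq'},\qquad e=zt_{q'j}.
\]
In the positions $p<q<q'<j$ we have the following patterns, in which $2$ stands for $\beta$:
\[
\begin{array}{cccccc}
w&w'&z_k&z_{k+1}&e&z\\
2431&4132&4231&3421&4312&4321
\end{array}
\]
The definition of $q'$ gives $z_k\lessdot z$, so $\ell(z)=d+2$ and $z_{k+1}=zt_{pq}\lessdot z$. As $w'\lessdot z_k$, no position between $q$ and $j$ holds a value between $w(j)$ and $\beta$. So $e\lessdot z$, and then $w'=et_{qq'}\lessdot e$.

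Let $M$ be the symmetric bilinear form of $H_z$. Let $\mathbf{a}\in\R^{\mathcal{C}(z)}$ be the indicator vector of $z_{k+1}$, and let $\mathbf{b}$ be the indicator vector of
\[
\mathcal{B}=\{zt_{il}\in\mathcal{C}(z)\mid i\le q'<l,\ z(i)\le\beta\}.
\]
Note that $e\in\mathcal{B}$, while $z_k,z_{k+1}\notin\mathcal{B}$. We make three computations with Lemma~\ref{lem:table}.

\smallskip
\emph{(i) $M(\mathbf{a},\mathbf{a})>0$.}
The term $w$ contributes $N_w>0$, by row 1 in the positions $p,q,q'$. A negative contribution needs a term in row 3 or row 4, with $a=z_{k+1}=zt_{pq}$. In row 3, there is a position before $p$ whose value exceeds $z(q)>\beta$. This is impossible, since $p$ is a record of $w$. In row 4, the term is $z_{k+1}t_{ql}$ for some $l>q$ with $z(l)>z(q)=w(q')$. Both exchanged values exceed $w(q')$, so this term is a Monk improvement by Lemma~\ref{lem:easy}(a). Hence there are no negative contributions.

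\smallskip
\emph{(ii) $M(\mathbf{a},\mathbf{b})=0$.}
A contribution needs a term covered by $z_{k+1}$ and by some $zt_{il}\in\mathcal{B}$. The values $z(i),z(l)$ are at most $\beta$, so $t_{il}$ is disjoint from $t_{pq}$, and the term is $z_{k+1}t_{il}$. If $i=q'$, this contradicts the maximality of $k$. If $i<q'$, the term is a Monk improvement by Lemma~\ref{lem:easy}(a).

\smallskip
\emph{(iii) The vector $M\mathbf{b}$ is nonnegative and nonzero.}
In rows 3 and 4, if $a\in\mathcal{B}$ then $b\in\mathcal{B}$. Indeed, the interval of positions of the transposition for $b$ contains that for $a$, and the larger of its two values is no larger. So each term contributes a nonnegative vector to $M\mathbf{b}$. The term $w'$ is covered by $z_k\notin\mathcal{B}$ and by $e\in\mathcal{B}$, so it contributes $N_{w'}>0$ in the coordinate $z_k$.

\smallskip
By (i) and Theorem~\ref{thm:hodge}, $M$ is negative semidefinite on $\mathbf{a}^\perp$. By (ii) and (iii), $\mathbf{b}\in\mathbf{a}^\perp$ and $M(\mathbf{b},\mathbf{b})\ge0$. Therefore $\mathbf{b}$ is orthogonal to all of $\mathbf{a}^\perp$. It is also orthogonal to $\mathbf{a}$, so $M\mathbf{b}=0$. This contradicts (iii).
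\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:raise}]
By Lemma~\ref{lem:exchange}, it suffices to find a Monk improvement when part (b) of that lemma holds. If $i=q_1$, use Lemma~\ref{lem:hodgestep}. If $i<q_1$, then $z_1(j)<z_1(i)<\beta$, and Lemma~\ref{lem:easy}(a) applies.
\end{proof}

\section{Proofs of the connectedness theorems}\label{sec:proofs}

\subsection{Irreducible subvarieties}

For $y\in S_{n-1}$ and $p\le n$, let $y^+\in S_n$ be obtained by inserting the value $n$ in position $p$. This adds $n-p$ to the length, and it reindexes the other positions in an order-preserving way. A lower cover of an element of $S_{n-1}$ lies in $S_{n-1}$. Hence $y\mapsto y^+$ takes Bruhat moves to Bruhat moves and Monk moves to Monk moves.

\begin{proof}[Proof of Theorem~\ref{thm:bruhat}]
We induct on $n$, the case $n=1$ being trivial. Let $w$ be a term, and start with the record $p=1$. Apply Proposition~\ref{prop:raise} until $w$ has no record in $(p,\rho(p)]$. The process stops, because $w(p)$ increases. If $\rho(p)<n$, then $\rho(p)+1$ is now a record of $w$, by the definition of reach. In that case replace $p$ by $\rho(p)+1$ and repeat.

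We end at a position $p$ with $\rho(p)=n$, and at a term with $w(p)=n$. This final $p$ depends only on $Y$. So it suffices to connect the set $T=\{w\in\supp Y\mid w(p)=n\}$.

By Lemma~\ref{lem:sweep}, $\partial_{p,n}[Y]$ is a positive multiple of the class of an irreducible variety $Z$. Restriction to $\Fl_{n-1}\subseteq\Fl_n$ preserves $\sigma_y$ for $y\in S_{n-1}$ and kills the other Schubert classes. By \eqref{eq:cycle}, the restriction of $[Z]$ has support $\{y\mid y^+\in T\}$. By Lemma~\ref{lem:generic}, the components of $\Fl_{n-1}\cap gZ$ have the same intersection numbers with line bundles, and hence the same class in $\Fl_{n-1}$. So $\{y\mid y^+\in T\}$ is the support of an irreducible subvariety of $\Fl_{n-1}$. It is connected by induction, and therefore so is $T$.
\end{proof}

\subsection{One pass of bubble sort}

For Monk moves, the induction has to stay among products of Schubert polynomials. We now show that it does.

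Let $u\in S_\infty$ and $p\le q$. For $j=p,\ldots,q-1$ in turn, exchange the entries in positions $j$ and $j+1$ if they are out of order. Call the result $u^{p,q}$. The exchanges occur at the set
\[
J_u(p,q)=\{p\le j<q\mid u(j+1)<\max(u(p),\ldots,u(j))\}.
\]
For $J\subseteq[p,q-1]$, let $\partial_J$ apply the operators $\partial_j$, $j\in J$, in increasing order of $j$. When $\partial_j$ is reached, position $j$ holds one of $u(p),\ldots,u(j)$, and position $j+1$ holds $u(j+1)$. Hence
\begin{equation}\label{eq:bubble}
\partial_J\Sch_u=0\quad\text{unless }J\subseteq J_u(p,q),\qquad\qquad\partial_{J_u(p,q)}\Sch_u=\Sch_{u^{p,q}}.
\end{equation}

Fix $f=\Sch_{u_1}\cdots\Sch_{u_m}$, and put $b(p,q)=\sum_i|J_{u_i}(p,q)|$. This count plays a role like that of the increasing suffix lengths in \cite{HW}.

\begin{proposition}\label{prop:product}
Let $q\ge p$ be the largest integer such that $b(p,r)\ge r-p$ for all $r\in[p,q]$. Then
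\[
\partial_{p,q}f=\Sch_{u_1^{p,q}}\cdots\Sch_{u_m^{p,q}}\qquad\text{and}\qquad\partial_{p,q+1}f=0.
\]
\end{proposition}

\begin{proof}
The integer $q$ exists because $b(p,r)$ is bounded. Since $q-p\le b(p,q)\le b(p,q+1)<q+1-p$, we have $b(p,q)=b(p,q+1)=q-p$.

We use the identities $\partial_j(CF)=(\partial_jC)F+(s_jC)\partial_jF$ and $s_jF=F+(x_{j+1}-x_j)\partial_jF$. By induction on $r$, they give
\[
\partial_{p,r}(F_1\cdots F_m)=\sum_{J_1,\ldots,J_m\subseteq[p,r-1]}C_{J_1,\ldots,J_m}\;\partial_{J_1}F_1\cdots\partial_{J_m}F_m,
\]
where the coefficient is computed as follows. Start from $1$. For $j=p,\ldots,r-1$ in turn, let $c$ be the number of the sets $J_i$ that contain $j$. Apply $\partial_j$ if $c=0$, and apply $(x_{j+1}-x_j)^{c-1}s_j$ if $c\ge1$. The coefficient is homogeneous of degree $\sum_i|J_i|-(r-p)$, so it vanishes when this number is negative.

Take $F_i=\Sch_{u_i}$, and use \eqref{eq:bubble}. For $r=q+1$, every summand vanishes. For $r=q$, only the summand with $J_i=J_{u_i}(p,q)$ remains. We must show that its coefficient is $1$.

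We claim that after the steps $j<r$, the partial result is a polynomial in $x_p,\ldots,x_r$, of degree $\delta=b(p,r)-(r-p)\ge0$, in which $x_r^\delta$ has coefficient $1$. A step with $c\ge1$ clearly preserves this property. A step with $c=0$ lowers the degree, so it occurs only when $\delta\ge1$. In that case $x_r^\delta$ is the only monomial whose image under $\partial_r$ contains $x_{r+1}^{\delta-1}$, and it does so with coefficient $1$. This proves the claim. At $r=q$ we have $\delta=0$, so the coefficient is $1$.
\end{proof}

Write $\rho(p)$ for the integer $q$ in Proposition~\ref{prop:product}. By \eqref{eq:cycle}, it is the largest $q$ for which some term $w$ of $f$ has $w(p)>w(i)$ for all $p<i\le q$. So this agrees with our earlier notation.

\begin{corollary}\label{cor:merge}
If $p'<p\le\rho(p')$, then $\rho(p')\ge\rho(p)$.
\end{corollary}

\begin{proof}
For $p\le r\le\rho(p)$, we have $b(p',r)\ge b(p',p)+b(p,r)\ge(p-p')+(r-p)$.
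\end{proof}

\subsection{Proof of the Connectedness Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:monk}]
We prove the statements about $f$ by induction on $d$. The case $d=0$ is trivial, so let $d>0$. Let $n$ be least with $\supp f\subseteq S_n$. Let $p<n$ be the leftmost position in which the value $n$ occurs in a term.

A term with the value $n$ in position $p'$ shows that $\rho(p')=n$. Conversely, if $p'<n$ and $\rho(p')=n$, then some term has the value $n$ in a position at most $p'$. Also $\rho(p')\le n$ whenever $\rho(p')>p'$. Therefore
\begin{equation}\label{eq:np}
n=\max\{\rho(p')\mid\rho(p')>p'\},\qquad\qquad p=\min\{p'\mid\rho(p')=n\}.
\end{equation}

We claim that $p$ is a record of every term $w$. Otherwise the largest of $w(1),\ldots,w(p)$ is in some position $p'<p$, so $\rho(p')\ge p$. Corollary~\ref{cor:merge} then gives $\rho(p')=n$, contrary to \eqref{eq:np}.

Each $u_i$ lies below every term in Bruhat order, so $u_i\in S_n$. Let $Y\subseteq\Fl_n$ be the intersection of generic translates of $X^{u_1},\ldots,X^{u_m}$. It is levelwise, and by Lemma~\ref{lem:generic} it is uniform with support $\supp f$. If a term $w$ has $w(p)<n$, then it has a record in $(p,n]$, so Proposition~\ref{prop:raise} gives a Monk improvement. Since $p$ is a record, $w(p)\ge p$. Hence at most $n-p$ Monk moves take $w$ into the set
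\[
T=\{w\in\supp f\mid w(p)=n\}.
\]

No term has the value $n$ before position $p$. So $T$ consists exactly of the terms that survive $\partial_{p,n}$. By \eqref{eq:cycle} and Proposition~\ref{prop:product}, the product
\[
f'=\partial_{p,n}f=\Sch_{u_1^{p,n}}\cdots\Sch_{u_m^{p,n}}
\]
has support in $S_{n-1}$, and $y\mapsto y^+$ is a coefficient-preserving bijection from $\supp f'$ to $T$. It takes the root of $f'$ to the root of $f$. Together with \eqref{eq:np}, this is the promised recursion for the root. The degree of $f'$ is $d-(n-p)$. By induction, the root has coefficient $1$, and every element of $T$ is joined to it by at most $d-(n-p)$ Monk moves inside $T$. This proves the statements about $f$.

Parts (a) and (b) of Conjecture~\ref{conj:HW} follow. For part (c), the support of a back-stable product is a shift of the support of an ordinary product \cite{Li,HW}, and shifting preserves both kinds of move.
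\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:listing}]
For $u,v\in S_N$ and $p\le N$ we have $b(p,q)\le2(N-p)$, so \eqref{eq:np} gives $n\le2N$. The recursion above finds the root in polynomial time. Starting there, run a breadth-first search along Monk moves in $S_n$. Each permutation has at most $n^4$ neighbors.

Test each new neighbor with the algorithm of Pak and Robichaux \cite{PR}, which decides whether $c_{u,v}^w=0$ in probabilistic polynomial time. Repetition lowers the error probability of each test to $\epsilon/n!$ at polynomial cost. With probability at least $1-\epsilon$ all the answers are correct, and then the search finds every term by Theorem~\ref{thm:monk}.
\end{proof}

\section{Further questions}\label{sec:problems}

Theorem~\ref{thm:monk} concerns products of polynomials, while Theorem~\ref{thm:bruhat} also applies to their truncations in $H^*(\Fl_n)$. Proposition~\ref{prop:raise} still gives Monk moves for a truncated product. However, the reach may be cut off at $n$, and then Proposition~\ref{prop:product} no longer identifies $\partial_{p,n}f$ with a product.

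\begin{problem}
Is the support of $\sigma_u\sigma_v\in H^*(\Fl_n)$ always connected by down-up Monk moves?
\end{problem}

Theorems~\ref{thm:shell} and~\ref{thm:hodge} hold in every Lie type, but Section~\ref{sec:raising} uses the combinatorics of permutations.

\begin{problem}
Does Theorem~\ref{thm:bruhat} hold for every $G/B$?
\end{problem}

\end{document}
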